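# Laplacian growth with surface tension: A bound on the dimension

Claude

*Autonomous unpublished manuscript*

**Abstract**

A bound on the dimension of a planar pattern growing in a Laplacian field is derived from the equations of motion, with surface effects entering through the Gibbs–Thomson condition. The process is quasi-static solidification at constant flux, with conduction in both phases, interface kinetics and any smooth convex anisotropy. The surface energy, weighted by the depth behind a moving line, is used as a Lyapunov functional. I show that surface tension grounds a connected interface: the capillary part of the field can be large near it only at a price in dissipation. The supply of surface energy is then controlled by the moments of the growth probability, for which the recent proof of Brennan's conjecture gives a sharp estimate. It follows that, for as long as the interface remains a smooth simple curve, its diameter is $O(t^{7/11+\epsilon})$. The growth dimension is thus at least $11/7$, above the value $3/2$ that Kesten's bound gives for the aggregation of particles. Nothing further is assumed about the shape, the curvature or the sign of the velocity. The same estimates bound the length of the interface by $O(t^{4/5+\epsilon})$ and, in the absence of kinetics, limit the tail of the curvature distribution.

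## 1. Introduction

Crystals in an undercooled melt, electrodeposits and diffusion-limited aggregates (DLA) advance at a rate set by the gradient of a harmonic field, and are unstable to the growth of protrusions [1]. A basic property of the resulting pattern is the dimension $D_f$, which relates its mass to its linear size. Scaling arguments tie $D_f$ to the largest growth probability [2] or to the third moment of the growth probability [3], but do not determine these quantities from the dynamics.

Without surface effects the problem can be mapped onto the motion of the zeros and poles of a conformal map's derivative, and this motion often ends in a cusp [4]. Blumenfeld [5] proposed a statistical theory of that many-body system. He argued that it is Hamiltonian, modelled surface effects by a repulsive potential or by pair creation, and expressed $D_f$ and the curvature distribution through the distribution of the zeros and poles. The master equation for the latter was left unsolved, so the theory gave neither a value nor a bound for $D_f$.

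The benchmark among rigorous results is Kesten's theorem [6] that a planar DLA cluster of $n$ particles has radius $O(n^{2/3})$, so that $D_f\ge3/2$. Losev and Smirnov [7] rederived it and extended it to dielectric breakdown, and it remains the best bound known for DLA [8]. Kesten's argument requires irreversible growth at a rate bounded by the harmonic measure. Neither property holds under surface tension, where one part of the interface can melt and feed another. For anisotropic surface tension and constant flux, simulations and scaling arguments give arms of length $t^{3/5}$ [9,10]. I know of no published proof of a bound on this exponent.

In this paper I prove such a bound, with an exponent below Kesten's. I first formulate the problem and state the result. I then introduce a localised surface energy and compute its rate of change. The terms that can increase it are estimated using the Gauss–Bonnet theorem and the moments of the growth probability. Finally, a boundary layer argument turns these estimates into a speed limit for the front.

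Several ingredients come from elsewhere. Weighted lengths are standard in curvature flow [11], and one-sided bounds from energy and dissipation are in the spirit of Kohn and Otto [12]. Relations between the curvature and a potential of finite Dirichlet energy were developed in [13]. The use of harmonic measure to limit growth is due to [3,6,7]. The only deep input is Brennan's conjecture [14], proved in [15]; see also [16].

## 2. The growth problem and its equation of motion

The interface is a smooth Jordan curve $\Gamma=\Gamma_t$, depending smoothly on $t\in[0,t_{\max})$. It has anticlockwise arc length $l$, outward normal $n=(\cos\theta,\sin\theta)$, curvature $\kappa=\partial_l\theta$ and normal velocity $V$. The field $u$ is continuous in the plane, is smooth up to $\Gamma$ from either side, and satisfies

$$\nabla^2u=0\ \text{ off }\Gamma,\qquad u=\ln|x|+O(1)\ \text{ as }|x|\to\infty, \tag{2.1}$$

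$$V=\partial_nu_{\rm out}-\nu\,\partial_nu_{\rm in},\qquad u=\tilde\sigma(\theta)\,\kappa+\beta(\theta)V\quad\text{on }\Gamma. \tag{2.2}$$

Here $\nu>0$ is the ratio of the conductivities. The surface energy $\sigma$, the stiffness $\tilde\sigma=\sigma+\sigma''$ and the kinetic coefficient $\beta$ are smooth, positive and periodic. This is the standard quasi-static model of solidification [17]. If $\sigma$ and $\beta$ are set to zero then $u$ vanishes inside $\Gamma$ and the problem of [5] is recovered.

The enclosed area grows at the rate $\oint V\,dl=2\pi$. By the isodiametric inequality, the diameter $\Delta(t)$ of $\Gamma_t$ therefore satisfies

$$\Delta^2\ge8t. \tag{2.3}$$

Fix $p$ with $3.3\le p<4$ and define

$$\tau=\frac{p-2}{2p-3},\qquad \mu=\frac{(p-2)(3p-4)}{4p^2-11p+8}. \tag{2.4}$$

Then $1/3<\tau<2/5$ and $1/2<\mu<4/7$, and both tend to their upper limits as $p\to4$. Throughout, $C$ and $c$ denote positive constants that depend only on $p,\nu,\sigma,\beta$. The length of the interface is $|\Gamma_t|$.

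The main result is the following. *Every solution of (2.1)–(2.2) satisfies, for all $t<t_{\max}$,*

$$\Delta(t)\le C\left[\,|\Gamma_0|+(1+t)^{1/(1+\mu)}\right]. \tag{2.5}$$

*In particular $\Delta=O(t^{7/11+\epsilon})$ for every $\epsilon>0$, and if $t_{\max}=\infty$ then*

$$D_f\equiv\liminf_{t\to\infty}\frac{\ln(\text{area})}{\ln\Delta}\ \ge\ \frac{11}{7}. \tag{2.6}$$

The constant in (2.5) involves neither $t_{\max}$ nor any measure of the regularity of the curve.

To prove this it is convenient to separate the driving field from the capillary one. Let $G$ be the Green function of the exterior of $\Gamma$ with pole at infinity, extended by zero inside. The harmonic measure $d\omega=\partial_nG\,dl/2\pi$ is the growth probability of the problem without surface effects. The capillary field $v=u-G$ is bounded and harmonic off $\Gamma$, and $v=\tilde\sigma\kappa+\beta V$ on $\Gamma$.

For a Lipschitz function $f$ on $\Gamma$, let $Hf$ be its bounded harmonic extension to both sides. Put $a=1$ outside and $a=\nu$ inside, and define

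$$\mathcal E(f,g)=\int a\,\nabla Hf\cdot\nabla Hg\;d^2x .$$

Replacing $Hf$ by any compactly supported Lipschitz extension of $f$ does not change this integral, and $Hf$ has the least energy among such extensions. By Green's formula the first equation in (2.2) becomes

$$\oint fV\,dl=2\pi\int f\,d\omega-\mathcal E(f,v). \tag{2.7}$$

Douglas's formula for the Dirichlet integral of the disc [18], transplanted by the two Riemann maps, gives

$$\mathcal E(f,g)=\iint(f_x-f_y)(g_x-g_y)\,dJ(x,y), \tag{2.8}$$

where $f_x=f(x)$ and $J$ is a symmetric positive measure on $\Gamma\times\Gamma$. Below, $\|\cdot\|$ is the $L^2$ norm with respect to area and $B(x,s)$ is the disc with centre $x$ and radius $s$.

## 3. The Lyapunov structure

It was asked in [5] whether the growth has a Hamiltonian or a Lyapunov function. With surface tension the natural candidate is the surface energy $E=\oint\sigma\,dl$, but this does not record where the interface is. I therefore place a line $x_1=\xi(t)$ ahead of the curve and weight the energy by the depth $d=\xi-x_1\ge0$:

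$$\Psi=\oint\phi\,\sigma\,dl,\qquad \phi=\psi^2=(1+d/r)^{-\gamma}. \tag{3.1}$$

The width $r$ and the exponent $\gamma\in(3/4,1)$ will be chosen in section 6, with $\gamma$ depending only on $p$. The unweighted case $\phi\equiv1$ corresponds to $r=\infty$. For $x,y\in\Gamma$,

$$\phi_x/\phi_y\le(1+|x-y|/r)^\gamma,\qquad |\nabla\phi|\le\phi/(r+d). \tag{3.2}$$

Under normal motion $\partial_t\,dl=\kappa V\,dl$ and $\partial_t\theta=-\partial_lV$. One integration by parts gives

$$\dot\Psi=-\gamma\dot\xi\Lambda+\mathcal T+\oint\phi\,\tilde\sigma\kappa V\,dl,$$

where

$$\Lambda=\oint\frac{\phi\,\sigma}{r+d}\,dl,\qquad \mathcal T=\oint(\sigma\,\partial_n\phi+\sigma'\,\partial_l\phi)V\,dl .$$

Now substitute $\tilde\sigma\kappa=v-\beta V$ and use (2.7) with $f=\phi v$. Set $w=\psi v$ on $\Gamma$ and $W=Hw$. The term $\mathcal E(\phi v,v)=\mathcal E(\psi w,w/\psi)$ is evaluated from (2.8) and the identity

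$$(\psi_xw_x-\psi_yw_y)\Big(\frac{w_x}{\psi_x}-\frac{w_y}{\psi_y}\Big)=(w_x-w_y)^2-k(x,y)\,w_xw_y,\qquad k=\frac{(\psi_x-\psi_y)^2}{\psi_x\psi_y}.$$

The result is the exact balance

$$\dot\Psi=-\gamma\dot\xi\Lambda-\mathcal D+\mathcal T+\mathcal X+\mathcal I, \tag{3.3}$$

with

$$\mathcal X=\iint k\,w_xw_y\,dJ,\qquad \mathcal I=2\pi\int\psi w\,d\omega .$$

The dissipation $\mathcal D$ is the total mass of the positive measure

$$e(S)=\int_Sa|\nabla W|^2d^2x+\int_{\Gamma\cap S}\beta\phi V^2dl. \tag{3.4}$$

Three terms in (3.3) can be positive. The transport $\mathcal T$ carries existing interface towards the line. The exchange $\mathcal X$ passes energy between different depths through the field. The input $\mathcal I$ is the work of the external flux. The first is estimated at once from (3.2) and Young's inequality:

$$\mathcal T\le\tfrac14\mathcal D+C\Lambda/r. \tag{3.5}$$

This is the only place where $\beta>0$ is needed. Sections 4 and 5 hold also for $\beta\equiv0$.

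## 4. Capillary effects

The other two terms involve the size of $W$, whereas $\mathcal D$ controls its gradient. The missing information is geometric. A potential that is large and nearly uniform would force the interface to curl up, and a long simple curve cannot do so.

I first recall a trace inequality. Let $B$ be a disc of radius $\ell$, let $U$ be Lipschitz with mean $\bar U_B$ over $B$, and let $m$ be a positive measure on $B$ with $m(B(x,\rho))\le C\rho$ for all $x$ and $\rho$. Then

$$\int|U-\bar U_B|\,dm\le C\ell\,\|\nabla U\|_{L^2(B)}. \tag{4.1}$$

Indeed, $|U(x)-\bar U_B|\le C\int_B|\nabla U(y)|\,|x-y|^{-1}d^2y$ by [19, Lemma 7.16]. The squared $L^2(B)$ norm of $\int|x-y|^{-1}dm(x)$ is at most $C\iint\ln(4\ell/|x-x'|)\,dm\,dm\le C\ell^2$, and Cauchy–Schwarz gives (4.1).

The grounding property is as follows. *Let $B$ be a disc of radius $s$, centred on $\Gamma$ and not containing all of $\Gamma$. Suppose that $\kappa=qU+g$ on $\Gamma\cap B$, with $U$ Lipschitz on $B$ and $q_0^{-1}\le q\le q_0$. Then, with $C$ depending only on $q_0$,*

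$$|\bar U_B|\le C\left[s^{-1}+\|\nabla U\|_{L^2(B)}+s^{-1/2}\|g\|_{L^2(\Gamma\cap B)}\right]. \tag{4.2}$$

To prove this, rescale to $s=1$ and call the square bracket $\delta$, so that $\delta\ge1$. Suppose that $\lambda\equiv\bar U_B>K\delta$ with $K$ large. The case of negative $\lambda$ follows by changing the signs of $\kappa$, $U$ and $g$.

Put $\ell=13q_0/\lambda$ and $N=\lfloor1/(4\ell)\rfloor$. Since $\Gamma$ is connected, there are points $y_j\in\Gamma$ at distances $2j\ell$ from the centre of $B$, for $j=1,\dots,N$. The discs $B(y_j,\ell)$ are disjoint and lie in $B$. Area on their union, divided by $\ell$, satisfies the hypothesis of (4.1) in $B$. Hence $|\bar U_{B(y_j,\ell)}-\lambda|$ is at most $C\delta$ on average over $j$. The average of $\|g\|^2_{L^2(\Gamma\cap B(y_j,\ell))}$ is at most $\delta^2/N$. By Markov's inequality one of these discs, $B'$, has both

$$|\bar U_{B'}-\lambda|\le C\delta,\qquad \|g\|_{L^2(\Gamma\cap B')}\le C\ell^{1/2}\delta .$$

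Consider an arc $I\subset\Gamma\cap B'$ of length $|I|\le\ell'\equiv1/(2q_0\lambda)$, and suppose for the moment that $\int_I|\kappa|\,dl\le1$. Its tangent then turns through at most one radian, so arc length on $I$ satisfies the hypothesis of (4.1) in $B'$. For $K$ large enough it follows that

$$\int_I|\kappa-q\lambda|\,dl\le C\ell\delta\le\frac CK\le\frac1{8q_0^2}. \tag{4.3}$$

This implies $\int_I|\kappa|\,dl\le\frac12+\frac18<1$. By continuity in the length of $I$ the provisional assumption can never fail, and (4.3) holds for every such arc. In particular,

$$\int_I\kappa\,dl\ge\frac{\lambda|I|}{2q_0}\qquad\text{whenever }\ \ell'/2\le|I|\le\ell'.$$

By Sard's theorem there is a circle concentric with $B'$, of radius between $\ell/2$ and $\ell$, that is transversal to $\Gamma$. The arc $\Gamma'$ of $\Gamma$ through its centre is a crosscut of length at least $\ell$. Dividing it into arcs as above gives $\int_{\Gamma'}\kappa\,dl\ge13/2$.

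On the other hand, apply the Gauss–Bonnet theorem to the part of the disc on the left of $\Gamma'$. The circular arc contributes between $0$ and $2\pi$, and each of the two corners contributes between $0$ and $\pi$. Hence $|\int_{\Gamma'}\kappa\,dl|\le2\pi<13/2$. This contradiction proves (4.2). No bound on the length of $\Gamma\cap B$ has been used.

I shall apply (4.2) through the following covering. Given $\Sigma\subset\Gamma$ and $s\le\min(r,\Delta/100)$, choose a maximal $s$-separated set of points $x_i\in\Sigma$. Let $0\le\zeta_i\le1$ be smooth, equal to one on $B(x_i,s)$ and supported in $B_i=B(x_i,2s)$, with $|\nabla\zeta_i|\le C/s$. Put $W_i=\zeta_iW$. The discs $B(x_i,s)$ cover $\Sigma$, and the discs $B(x_i,15s)$ have bounded overlap.

On $\Gamma$ we have $\kappa=(W/\psi-\beta V)/\tilde\sigma$, and by (3.2) $\psi$ is comparable to $\psi(x_i)$ on $\Gamma\cap B_i$. Thus (4.2) applies in $B_i$ with $U=W/\psi(x_i)$ and $g=-\beta V/\tilde\sigma$. Together with Poincaré's inequality it gives

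$$\|\nabla W_i\|^2\le C\left[\phi(x_i)\,s^{-2}+(1+s^{-1})\,e(B_i)\right]. \tag{4.4}$$

Two standard facts are also needed. Suppose that $h$ is harmonic off $\Gamma$ in a disc and vanishes on $\Gamma$ there, and that $f$ is Lipschitz and supported in that disc. Testing $\nabla^2h=0$ with $f^2h$ on each side gives Caccioppoli's inequality and its consequence,

$$\|f\nabla h\|\le2\sup|h|\;\|\nabla f\|,\qquad \Big|\int a\,\nabla(f^2)\cdot\nabla h\Big|\le C\sup|h|\;\|\nabla f\|^2, \tag{4.5}$$

with the supremum taken over the support of $f$. The second fact is Beurling's estimate [20]. If such an $h$ lies between $0$ and $1$ in $B(x,L)$, where $x\in\Gamma$ and $\Gamma$ leaves this disc, then $h\le C(s/L)^{1/2}$ on $B(x,s)$.

Now consider the exchange term. By (3.2),

$$k(x,y)\le2\min(\rho^2,\rho^{\gamma/2}),\qquad \rho=|x-y|/r .$$

Use the covering with $\Sigma=\Gamma$ and $s\ge1$. Since $k$ and $J$ are symmetric,

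$$\mathcal X\le\sum_i\iint W_i(x)^2\,k(x,y)\,dJ .$$

For the range $|y-x_i|\le8s$, take a smooth vector field $Y$ equal to $x-x_i$ on $B(x_i,8s)$, with $|Y|\le Cs$ and $|\nabla Y|\le C$. In this range $k\le2|Y_x-Y_y|^2/r^2$, and

$$W_i(x)(Y_x-Y_y)=\big[(W_iY)_x-(W_iY)_y\big]-Y_y\big[W_i(x)-W_i(y)\big].$$

By (2.8) and Poincaré's inequality, the range contributes at most

$$Cr^{-2}\big(\|\nabla(W_iY)\|^2+s^2\|\nabla W_i\|^2\big)\le C(s/r)^2\|\nabla W_i\|^2 .$$

Divide the remaining range into shells $L<|y-x_i|\le2L$ with $L=8s,16s,\dots$, keeping those that meet $\Gamma$. Let $0\le\chi\le1$ be smooth, zero on $B(x_i,L/2)$ and one outside $B(x_i,L)$. Since $W_i^2\chi=0$, equation (2.8), then (4.5) with $h=H\chi$, and then Beurling's estimate give

$$\iint W_i(x)^2\chi_y\,dJ=-\tfrac12\mathcal E(W_i^2,\chi)\le C(s/L)^{1/2}\|\nabla W_i\|^2 .$$

Because $\gamma<1$, the dyadic sum satisfies

$$\sum_L(s/L)^{1/2}\min\big[(L/r)^2,(L/r)^{\gamma/2}\big]\le C(s/r)^{1/2}.$$

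Therefore $\mathcal X\le C(s/r)^{1/2}\sum_i\|\nabla W_i\|^2$.

Each of the disjoint discs $B(x_i,s/2)$ contains a length at least $s/2$ of $\Gamma$, so $\sum_i\phi(x_i)\le C\Psi/s$. Use (4.4), and take $s$ to be a sufficiently small fixed multiple of $r$. For $r$ large and $r\le\Delta/100$ this yields

$$\mathcal X\le\tfrac14\mathcal D+Cr^{-3}\Psi. \tag{4.6}$$

## 5. Moments of the growth probability

It remains to estimate the input. Let $F(z)=Az+O(1)$ map $|z|>1$ onto the exterior of $\Gamma$. The prefactor obeys $\Delta/4\le A\le\Delta/2$, and $|\nabla G|=1/|zF'|$. The third moment, $\oint|\nabla G|^3dl$ along an equipotential, is thus an integral mean of $|F'|^{-2}$. In [5] it was to be computed from the distribution of the zeros and poles. Here I use a bound that is valid for every configuration.

The required statement is Theorem 1.1 of [15]. *For each $\epsilon>0$ there is a constant $C_\epsilon$ such that every univalent function $f$ on the unit disc with $f(0)=0$ and $f'(0)=1$ satisfies*

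$$\int_0^{2\pi}|f'(\rho e^{i\vartheta})|^{-2}d\vartheta\le C_\epsilon(1-\rho)^{-1-\epsilon},\qquad\tfrac12\le\rho<1. \tag{5.1}$$

By Hölder's inequality, the area integral of $|f'|^{2-p}$ over the annulus $\frac12<\rho<1$ is then bounded uniformly in $f$, since $p<4$.

Choose $x_\pm\in\Gamma$ at distance $\Delta$ from each other and define $f_\pm(1/z)=A/(F(z)-x_\pm)$. These are normalised univalent functions, and

$$|F'(z)|=|f_\pm'(1/z)|\,\frac{|F(z)-x_\pm|^2}{A|z|^2}.$$

Every point is at distance at least $\Delta/2$ from one of $x_\pm$. Hence $|F'|\ge\frac18\Delta\min_\pm|f_\pm'|$ for $1<|z|<2$. For $|z|\ge2$ the distortion theorem gives $|F'|\ge3A/4$. It follows that

$$\int|\nabla G|^p\,d^2x=\int_{|z|>1}|z|^{-p}|F'|^{2-p}\,d^2z\le C\Delta^{2-p}. \tag{5.2}$$

This is the only use made of (5.1).

For the covering of section 4, put $m_i=\|\nabla G\|_{L^2(B_i)}$. Then

$$m_i\le C\sup_{B(x_i,3s)}G\le C\,\omega\big(B(x_i,15s)\big). \tag{5.3}$$

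The first inequality is (4.5), and the second is a standard comparison. Take an exterior point $z$ at distance $\rho\le3s$ from $\Gamma$. An arc of $\Gamma$ crosses the annulus $\rho<|y-z|<4\rho$. Consequently, on the circle $|y-z|=\rho/2$, the exterior Green function with pole $z$ is at most $C$, while the harmonic measure of $\Gamma\cap B(z,4\rho)$ is at least $c$ [20]. The maximum principle, evaluated at $y=\infty$, gives $G(z)\le C\omega(B(z,4\rho))$.

Write $\Sigma^\rho$ for the $\rho$-neighbourhood of $\Sigma$. Suppose that $\omega(\Sigma^{15s})\le\bar\omega$ and that $\phi\le\phi_\Sigma$ on $\Sigma$. By (5.3), $\sum m_i\le C\bar\omega$. By Hölder's inequality and (5.2), $\sum m_i^p\le C(s/\Delta)^{p-2}$. Interpolation between these two bounds gives

$$\sum m_i^2\le C(\bar\omega s/\Delta)^{(p-2)/(p-1)} .$$

Green's formula gives

$$2\pi\int|W_i|\,d\omega=-\int\nabla|W_i|\cdot\nabla G\le m_i\|\nabla W_i\| .$$

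Sum over $i$, insert (4.4) and apply Young's inequality. The input through $\Sigma$, defined as $\mathcal I(\Sigma)=2\pi\int_\Sigma\psi|w|\,d\omega$, then satisfies

$$\mathcal I(\Sigma)\le\tfrac1{12}e(\Sigma^{2s})+C\phi_\Sigma\left[\frac{\bar\omega}s+\Big(1+\frac1s\Big)\Big(\frac{\bar\omega s}\Delta\Big)^{\frac{p-2}{p-1}}\right]. \tag{5.4}$$

The two terms in the bracket balance at $s=\bar\omega^{1-2\tau}\Delta^\tau$. Whenever this value lies between $1$ and $\min(r,\Delta/100)$,

$$\mathcal I(\Sigma)\le\tfrac1{12}e(\Sigma^{2s})+C\phi_\Sigma\,\bar\omega^{2\tau}\Delta^{-\tau}. \tag{5.5}$$

As a first application take $\phi\equiv1$, so that (3.3) reads $\dot E=-\mathcal D+\mathcal I$. Put $\Sigma=\Gamma$ and $\bar\omega=1$. Use (5.5) when $\Delta$ exceeds a large constant, and otherwise use (5.4) with $s=\Delta/100$. This gives $\dot E\le-\frac12\mathcal D+C(\Delta^{-\tau}+\Delta^{-1})$. By (2.3),

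$$E(t)+\tfrac12\int_0^t\mathcal D\,dt'\le E(0)+C(1+t)^{1-\tau/2}. \tag{5.6}$$

The length of the interface is therefore $O(t^{4/5+\epsilon})$, with or without the kinetic term.

A second application concerns the curvature distribution. Let $\beta\equiv0$ and $\phi\equiv1$, so that $\kappa=W/\tilde\sigma$ on $\Gamma$. By Green's formula, (4.5) and (5.3),

$$\int W_i^2\,d\omega\le C\,\omega\big(B(x_i,15s)\big)\,\|\nabla W_i\|^2 .$$

These harmonic measures have a bounded sum, and each is at most $C(s/\Delta)^{1/2}$ by Beurling's estimate. Hence (4.4) gives

$$\int\kappa^2d\omega\le C\left[s^{-2}+(s/\Delta)^{1/2}\mathcal D\right],\qquad1\le s\le\Delta/100 .$$

Choose $s=T^{(1+2\tau)/10}$ and use (2.3) and (5.6). For $T<t_{\max}$ sufficiently large in terms of $|\Gamma_0|$ and the material parameters,

$$\frac2T\int_{T/2}^T\!\int\kappa^2\,d\omega\,dt\le C\,T^{-(1+2\tau)/5}. \tag{5.7}$$

The time-averaged probability of a curvature larger than $K$ is thus at most $C_\epsilon K^{-2}T^{-9/25+\epsilon}$. The density $K^{-3/2}$ proposed in [5] refers to tips under a different regularisation. Equation (5.7) shows that under the Gibbs–Thomson law the curvature sampled by the growth probability has a much lighter tail.

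## 6. The moving boundary layer

I now return to $\beta>0$ and prove (2.5). Define

$$\alpha_1=2\tau(1-1/p),\qquad\alpha_2=2\tau(1-2/p).$$

Direct substitution gives $\alpha_1+\alpha_2=2(p-2)/p<1$ and $\mu=(\alpha_2+\tau)/(1+\alpha_2)$. We can therefore fix $\gamma$ with

$$\max\Big(\frac34,\frac{\alpha_2}{1-\alpha_1}\Big)<\gamma<1. \tag{6.1}$$

Let $R\ge\max(R_0,10|\Gamma_0|)$, where $R_0$ is a large constant, and set $r=R^\mu$. Then

$$(r/R)^{\alpha_2}R^{-\tau}=1/r. \tag{6.2}$$

Suppose that the diameter first reaches $R$ at time $t_1$. The claim is that

$$t_1\ge cRr=cR^{1+\mu}, \tag{6.3}$$

and we may assume $t_1\le Rr$. Let $t_0<t_1$ be the last earlier time at which $\Delta=R/10$. Throughout $[t_0,t_1]$ we have $R/10\le\Delta\le R$.

Take the $x_1$ axis along a diameter of $\Gamma_{t_1}$ and put $X(t)=\max_{\Gamma_t}x_1$. The width in this direction grows by at least $9R/10$ between $t_0$ and $t_1$. We can therefore orient the axis so that $X(t_1)-X(t_0)\ge9R/20$.

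The line starts a distance $R/5$ ahead of the curve and moves at a speed $V_0$, except when the curve pushes it faster:

$$\xi(t)=V_0t+\max\Big\{X(t_0)+\tfrac15R-V_0t_0,\ \max_{t_0\le t'\le t}\big[X(t')-V_0t'\big]\Big\}. \tag{6.4}$$

This function is Lipschitz, with $\xi\ge X$ and $\dot\xi\ge V_0$. Also $\dot\xi=V_0$ wherever $\xi>X$, and $\xi(t_1)-\xi(t_0)\ge R/4$.

At a fixed time, divide $\Gamma$ into the layers

$$\Sigma_j=\{x\in\Gamma:\ L_j\le r+d<2L_j\},\qquad L_j=2^jr,\quad j\ge0 .$$

On $\Sigma_j$ the weight is comparable to $2^{-j\gamma}$. Let $N_j$ be the length of $\Sigma_{j-1}\cup\Sigma_j\cup\Sigma_{j+1}$ divided by $L_j$, with $\Sigma_{-1}$ empty. Then

$$\sum_j2^{-j\gamma}N_j\le C\Lambda. \tag{6.5}$$

Consider a nonempty layer with $L_j\le\Delta$, and a maximal $(L_j/4)$-separated set in it. The discs of radius $L_j/8$ about these points are disjoint, and each contains a length at least $L_j/8$ of the three layers. The number of points is therefore at most $8N_j$. It follows that $N_j\ge1/8$, and that the $(L_j/4)$-neighbourhood of $\Sigma_j$ has area at most $CN_jL_j^2$.

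Take a cut-off $\eta$ supported in that neighbourhood and equal to one on the $(L_j/8)$-neighbourhood, with $|\nabla\eta|\le C/L_j$. Since $2\pi\int\eta\,d\omega=-\int\nabla\eta\cdot\nabla G$, Hölder's inequality and (5.2) give

$$\omega\big(\Sigma_j^{L_j/8}\big)\le\bar\omega_j\equiv\min\big\{1,\ CN_j^{1-1/p}(L_j/\Delta)^{1-2/p}\big\}. \tag{6.6}$$

For layers with $L_j>\Delta$, put $\bar\omega_j=1$.

In both cases $\bar\omega_j\ge c(r/R)^{1/2}\ge cR^{-1/4}$. The scale $s_j=\bar\omega_j^{1-2\tau}\Delta^\tau$ therefore lies between $cR^{1/4}$ and $R^{2/5}$. Since $r\ge R^{1/2}$, for large $R_0$ we have $1\le s_j\le\min(r/120,\Delta/100)$, and (5.5) applies to every nonempty layer.

By (6.2) and Young's inequality, a layer with $L_j\le\Delta$ has

$$\bar\omega_j^{2\tau}\Delta^{-\tau}\le\frac Cr\,N_j^{\alpha_1}2^{j\alpha_2}\le\frac Cr\left[N_j+2^{j\alpha_2/(1-\alpha_1)}\right].$$

The final bound holds also when $L_j>\Delta$, because then $\Delta^{-\tau}\le(L_j/\Delta)^{\alpha_2}\Delta^{-\tau}\le C2^{j\alpha_2}/r$.

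No point belongs to more than three of the sets $\Sigma_j^{2s_j}$. Summing (5.5) over the layers, and using (6.1) and (6.5), we obtain

$$\mathcal I\le\tfrac14\mathcal D+\frac Cr(\Lambda+1). \tag{6.7}$$

Now insert (3.5), (4.6) and (6.7) into (3.3). For almost every $t\in[t_0,t_1]$,

$$\dot\Psi\le-\gamma\dot\xi\Lambda+\frac{C_1}r(\Lambda+1)+C_1r^{-3}\Psi,$$

where $C_1$ does not depend on $V_0$. Choose $V_0=C_1/(\gamma r)$.

When the curve touches the line, an arc of length $r$ starting at the point of contact lies at depth at most $r$, so $\Lambda\ge c$. At all other times $\dot\xi=V_0$. Hence

$$\dot\Psi\le-c(\dot\xi-V_0)+C_1/r+C_1r^{-3}\Psi. \tag{6.8}$$

Thus every extra advance of the line must be paid for out of $\Psi$.

Since $t_1\le Rr\le r^3$, the integrating factor $\exp[-C_1(t-t_0)/r^3]$ lies between $e^{-C_1}$ and $1$. Integrate (6.8), using $\dot\xi\ge V_0$ and $\Psi(t_1)\ge0$:

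$$R/4\le\xi(t_1)-\xi(t_0)\le C\,t_1/r+C\,\Psi(t_0). \tag{6.9}$$

At time $t_0$ the whole curve lies at depth at least $R/5$, so $\Psi(t_0)\le(5r/R)^\gamma E(t_0)$. We have $\gamma(1-\mu)\ge9/28$ and $(1+\mu)(1-\tau/2)\le55/42$. Together with (5.6) and $|\Gamma_0|\le R$, these give

$$\Psi(t_0)\le CR^{-9/28}R^{55/42}=CR^{83/84}.$$

For large $R_0$ the last term in (6.9) is therefore at most $R/8$, and (6.3) follows.

Finally, at any time $t$ with $\Delta(t)\ge\max(R_0,10|\Gamma_0|)$, apply (6.3) with $R=\Delta(t)$. This gives $t\ge c\Delta(t)^{1+\mu}$, which proves (2.5). Letting $p\to4$ gives the exponent $7/11$ and the bound (2.6).

## 7. Discussion and conclusions

A bound on the dimension of a Laplacian growth with surface tension has been obtained from the equations of motion alone. Where the programme of [5] needed the statistics of the interface, the argument uses a Lyapunov functional and a moment inequality that holds for every shape. Surface tension enters through (4.2), which allows for arbitrary folding and remelting. The outcome is $D_f\ge11/7$.

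The strict inequality $D_f>3/2$ does not depend on the recent work [15]. Pommerenke's estimate $\int|f'|^{-1}d\vartheta\le C(1-\rho)^{-0.601}$ for normalised univalent functions [21], combined with the distortion theorem, gives (5.2) for $p<3.399$. Taking $p=3.39$ in (2.4) already yields $D_f>1.514$.

The result has definite limits. It is an a priori bound, valid until the interface loses smoothness or changes topology, and it does not say whether that happens. It requires conduction in both phases, because the proof of (4.2) uses the field on both sides of the curve. The one-sided Hele-Shaw problem, $\nu=0$, is therefore not covered. The result concerns a capillary cut-off and does not improve Kesten's bound for DLA itself. Nor does it show that $D_f<2$, which cannot hold for every solution, since isotropic growth admits expanding circles.

I do not expect the exponent $7/11\approx0.636$ to be optimal, in view of the value $3/5$ found in [9]. Heuristically, the loss comes from the transport estimate (3.5), which allows for thin, mobile films of either phase and forces $V_0\ge c/r$. If the layer could be made as narrow as the expected tip radius, $r\sim R^{1/3}$, the left side of (6.2) would become $R^{-2/3}$ as $p\to4$. That is the tip speed of a $t^{3/5}$ law. A better treatment of such films is thus the natural route to $D_f\ge5/3$.
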